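\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\PO}{{\rm P}\Omega}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
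\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title[Simple groups with uniform domination number two]{The finite simple groups with \\ uniform domination number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform domination number $\gamma_u(G)$ of a non-abelian finite simple group $G$ is the least size of a set $S$ of conjugate elements such that every nontrivial element of $G$ generates $G$ with some member of $S$. Burness and Harper classified the simple groups with $\gamma_u(G)=2$, apart from three infinite families of classical groups and four sporadic groups.

We settle two of these families completely, and the third with finitely many exceptions. Thus the classification is now known for all but finitely many simple groups. We also show that, among the groups with $\gamma_u(G)=2$, the best probability that two random conjugate elements form such a set can be arbitrarily small. This answers a question of Burness and Harper.
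\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be a non-abelian finite simple group. A set $S$ of nontrivial elements of $G$ is a \emph{total dominating set} (TDS) if every nontrivial $x \in G$ satisfies $G=\la x,y\ra$ for some $y \in S$. Guralnick and Kantor \cite{GK} proved that some conjugacy class of $G$ is a TDS. This led Burness and Harper \cite{BH1} to define the \emph{uniform domination number} $\gamma_u(G)$ as the least size of a TDS contained in a single class. Since $G$ is not cyclic, $\gamma_u(G) \geqs 2$.

This paper concerns the case of equality. For $s \in G$, let $P(G,s,2)$ be the probability that two random conjugates of $s$ form a TDS, and set
\[
P_2(G) = \max\{P(G,s,2) \,:\, s \in G\}.
\]
Then $\gamma_u(G)=2$ precisely when $P_2(G)>0$. To describe what is known, write
\begin{align*}
\C & = \{\PSp_{2m}(q) \,:\, \text{$m \geqs 5$ odd, $q$ odd}\} \cup \{\PO^{\pm}_{2m}(q) \,:\, \text{$m \geqs 4$ even}\}, \\
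\mathcal{T} & = \{{\rm J}_3, {\rm He}, {\rm Co}_1, {\rm HN}\}.
\end{align*}
The following theorem is due to Burness and Harper \cite[Corollary 7]{BH2}.

\begin{thmA}
Let $G \notin \C \cup \mathcal{T}$ be a non-abelian finite simple group. Then $\gamma_u(G)=2$ if and only if $G$ is one of the following:
\begin{itemize}
\item[{\rm (i)}] $A_n$ with $n \geqs 13$ prime;
\item[{\rm (ii)}] ${\rm L}_2(q)$ with $q \geqs 11$ odd, or ${\rm L}_n(q)$ or ${\rm U}_n(q)$ with $n$ odd, other than ${\rm L}_3(2)$, ${\rm L}_3(4)$, ${\rm U}_3(3)$ and ${\rm U}_3(5)$;
\item[{\rm (iii)}] ${}^2B_2(q)$, ${}^2G_2(q)$ $(q \geqs 27)$, ${}^2F_4(q)$ $(q \geqs 8)$, ${}^3D_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$;
\item[{\rm (iv)}] ${\rm M}_{23}$, ${\rm J}_1$, ${\rm J}_4$, ${\rm Ru}$, ${\rm Ly}$, ${\rm O'N}$, ${\rm Fi}_{23}$, ${\rm Fi}_{24}'$, ${\rm Th}$, $\mathbb{B}$ or $\mathbb{M}$.
\end{itemize}
\end{thmA}

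A few small members of $\C$ are treated by computer in \cite[Remarks 8.15 and 8.16]{BH2}, and all three families are listed as undecided in Harper's survey \cite[Theorem 2.19]{Har}. The difficulty is that every candidate for $s$ lies in a subgroup $H$ of type $\GU_m(q)$, $\Or_m^-(q^2)$ or $\Or_m^-(q) \wr S_2$, whose order is close to $|G|^{1/2}$. The base size of $G$ on $G/H$ is at most $4$ by \cite{B07}, but fixed point ratio estimates cannot show that it equals $2$.

Our main result is the following.

\begin{theorem}\label{t:main}
Let $G \in \C$ be defined over $\F_q$.
\begin{itemize}
\item[{\rm (i)}] If $G = \PSp_{2m}(q)$, then $\gamma_u(G)=2$.
\item[{\rm (ii)}] If $G = \PO^-_{2m}(q)$, then $\gamma_u(G)=2$ if and only if $q$ is odd.
\item[{\rm (iii)}] If $G = \PO^+_{2m}(q)$ and $\gamma_u(G)=2$, then $q$ is odd, $4$ divides $m$ and $(m,q) \ne (4,3)$. Conversely, there is an absolute constant $c$ such that $\gamma_u(G)=2$ whenever $q$ is odd, $4$ divides $m$ and $q^m \geqs c$.
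\end{itemize}
\end{theorem}

\begin{corol}\label{c:main}
With finitely many exceptions, a non-abelian finite simple group $G$ has $\gamma_u(G)=2$ if and only if it is one of the following:
\begin{itemize}
\item[{\rm (i)}] an alternating group of prime degree;
\item[{\rm (ii)}] ${\rm L}_n(q)$ or ${\rm U}_n(q)$ with $n$ odd;
\item[{\rm (iii)}] ${\rm L}_2(q)$, $\PSp_{4k+2}(q)$ $(k \geqs 2)$, $\PO^-_{4k}(q)$ $(k \geqs 2)$ or $\PO^+_{8k}(q)$ $(k \geqs 1)$, with $q$ odd;
\item[{\rm (iv)}] an exceptional group of Lie type other than $G_2(q)$ and $F_4(q)$.
\end{itemize}
\end{corol}

\begin{remk}
We comment on the scope and the proof of Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] Part (iii) includes groups of unbounded rank over any fixed field of odd order. Some lower bound on $q^m$ is needed, in view of $\PO_8^+(3)$, but we have not determined $c$. The groups that we leave undecided are those in $\mathcal{T}$ and finitely many groups $\PO^+_{8k}(q)$ with $q$ odd.
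\item[(b)] For odd $q$, the subgroups $H$ above centralise involutions that invert a maximal torus. The corresponding actions of algebraic groups were studied by Richardson \cite{Ric} and by Burness, Guralnick and Saxl \cite{BGS}, and the generic stabiliser of two points is a nontrivial finite $2$-group. Our task is to arrange that this $2$-group meets the finite simple group trivially.
\item[(c)] Propositions \ref{p:even} and \ref{p:quad} also decide whether $G$ has a base of size two on $G/H$ when $G \in \C$ and $H$ has type $\GU_m(q)$ (with $G$ symplectic) or $\Or_m^-(q^2)$. It does if and only if $q$ is odd.
\end{itemize}
\end{remk}

For the groups in Theorem A, the probability $P_2(G)$ tends to $1$ as $|G| \to \infty$, except that it tends to $\frac12$ for ${\rm L}_2(q)$ (see \cite[Theorem 5 and Corollary 8]{BH2}). Burness and Harper ask in \cite[Remark 7]{BH2} whether $P_2(G)$ is bounded away from zero over all simple groups with $\gamma_u(G)=2$. The answer is negative.

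\begin{theorem}\label{t:prob}
Fix $m \geqs 4$ and let $q$ tend to infinity through odd prime powers. Then
\[
P_2(\PSp_{2m}(q)) \to \frac{1}{2m} \ \text{ if $m$ is odd}, \qquad P_2(\PO^-_{2m}(q)) \to \frac{1}{m} \ \text{ if $m$ is even}.
\]
In particular, the infimum of $P_2(G)$ over the simple groups with $\gamma_u(G)=2$ is zero.
\end{theorem}

\noindent \textbf{Notation.} We follow \cite{KL} for classical groups and for the Aschbacher classes $\C_i$. We write $\M(G,s)$ for the set of maximal subgroups of $G$ containing $s$, and $i_a(H)$ for the number of elements of order $a$ in $H$. Maps act on the left, and $X^g = gXg^{-1}$. For $G \in \C$, the natural module is $V$, and $\hat{s}$ denotes a preimage of $s \in G$ in $\Sp(V)$ or $\Omega(V)$. Finally, $K$ is the algebraic closure of $\F_q$, its characteristic is $p$, and $F$ is the Frobenius map on $\bar{V} = V \otimes K$ with fixed space $V$.

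\section{Methods}\label{s:methods}

\subsection{Uniform domination}

We use the following criterion without further comment. It is immediate from the definition (see \cite[Lemma 2.1]{BH1}).

\begin{lem}\label{l:crit}
A pair $\{s,s'\}$ of nontrivial elements is a TDS for $G$ if and only if $H \cap H' = 1$ for all $H \in \M(G,s)$ and $H' \in \M(G,s')$.
\end{lem}

The next lemma is the union bound behind the probabilistic method of Liebeck and Shalev \cite{LSh}; see \cite{AB} for its use with non-conjugate subgroups. We will apply it to subspaces as well as to elements.

\begin{lem}\label{l:union}
Let $\mathcal{A}$ and $\mathcal{B}$ be subsets of a finite set on which a finite group $I$ acts. Suppose that every orbit meeting $\mathcal{A}$ has size at least $M$. Then a random $g \in I$ satisfies $\mathcal{A} \cap g\mathcal{B} \ne \emptyset$ with probability at most $|\mathcal{A}||\mathcal{B}|/M$.
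\end{lem}

\begin{proof}
A given point of $\mathcal{B}$ is sent to a given point of $\mathcal{A}$ with probability at most $1/M$.
\end{proof}

\subsection{Maximal overgroups}

We need three known results. The first is a consequence of \cite[Lemma 8.3]{BH2}.

\begin{lem}\label{l:red}
Let $G \in \C$ and suppose that $P(G,s,2)>0$. If $G = \PO^+_{2m}(q)$, then $s$ is regular semisimple and acts irreducibly on both summands of a decomposition $V = U_1 \perp U_2$ into minus-type $m$-spaces. Otherwise, $s$ is irreducible on $V$.
\end{lem}

A \emph{Singer cycle} is an irreducible element of maximal order. The second result follows from a theorem of Bereczky \cite{Ber}; it is recorded in \cite[Remarks 8.15 and 8.16]{BH2}.

\begin{lem}\label{l:singer}
Let $G \in \C$ be $\PSp_{2m}(q)$ or $\PO^-_{2m}(q)$ with $q$ odd, and let $s \in G$ be a Singer cycle. Then every member of $\M(G,s)$ is the normaliser of a subfield of $\F_q[\hat{s}] \cong \F_{q^{2m}}$ of prime degree over $\F_q$.
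\end{lem}

The third is due to Fulman and Guralnick. See \cite[Theorem 7.7]{FG2} for large rank and \cite{FG1} for bounded rank; both results are also presented in \cite[Sections 3, 5 and 8]{GM}.

\begin{lem}\label{l:fg}
Let $G = \PO^+_{2m}(q)$ with $m \geqs 4$ and $q$ odd. Let $\rho(G)$ be the proportion of elements of $G$ that lie in a maximal subgroup outside $\C_1 \cup \C_2 \cup \C_3$. Then $\rho(G) = O(q^{-m/3})$ for sufficiently large $m$, and $\rho(G) \to 0$ as $q \to \infty$ for each fixed $m$. Hence $m^2\rho(G) \to 0$ as $|G| \to \infty$.
\end{lem}

\subsection{Forms and group orders}\label{ss:forms}

Write $x^*$ for the adjoint of $x \in \End(V)$. Suppose that $L = L^*$ is a subfield of $\End(V)$ containing $\F_q$. Then the form on $V$ is the trace of an $L$-valued form, which is bilinear if $*$ is trivial on $L$ and is a multiple of a hermitian form otherwise. The two forms have the same $L$-linear isometries. An even-dimensional orthogonal space over $L$ has the same type over $\F_q$, while an even-dimensional hermitian space gives an orthogonal space of plus type (see \cite[Section 4.3]{KL}). For odd $q$, computing the spinor norm gives the following fact:
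\begin{equation}\label{e:spinor}
\parbox{0.85\textwidth}{if the $(-1)$-eigenspace of an involution in $\Or(V)$ has minus type and dimension divisible by $4$, then the involution lies in $\SO(V) \setminus \Omega(V)$.}
\end{equation}

Now consider a classical group of dimension $D$ over a field of odd order $r$. Write its order as $2\theta r^D$ if it is a full orthogonal group, and as $\theta r^D$ otherwise. Since $\prod_{i \geqs 1}(1-9^{-i}) > 0.87 > 1/1.15$, the order formulae give
\begin{equation}\label{e:theta}
\begin{array}{ll}
0.87 \leqs \theta \leqs 1 & \text{for $\Sp_n(r)$, $\Or_{2n+1}(r)$, $\Or^-_n(r)$ ($n \geqs 4$) and $\GL_n(r)$ ($r \geqs 9$),} \\
1 \leqs \theta \leqs 4/3 & \text{for $\GU_n(r)$ and $\Or_2^-(r)$,} \\
\theta \leqs 1 & \text{for $\GL_n(r)$ and $\Or^+_n(r)$.}
\end{array}
\end{equation}
Similarly, if $r \geqs 9$ then $\F_r^n$ has at most $1.15\,r^{j(n-j)}$ subspaces of dimension $j$.

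Finally, let $S$ be a simple classical group over $\F_r$ whose ambient algebraic group has dimension $D$ and $N$ positive roots. By \cite[Proposition 1.3]{LLS},
\begin{equation}\label{e:lls}
i_3({\rm Aut}(S)) < 2(1+r^{-1})\,r^{D-2N/3}.
\end{equation}

\section{Lower bounds for orthogonal groups}\label{s:lower}

In this section we prove the negative assertions in Theorem \ref{t:main}.

\begin{prop}\label{p:easy}
Let $G = \PO^+_{2m}(q) \in \C$, where $m \equiv 2 \pmod 4$ or $(m,q)=(4,3)$. Then $\gamma_u(G) \geqs 3$.
\end{prop}

\begin{proof}
Suppose that $P(G,s,2)>0$, and write $\hat{s} = (s_1,s_2)$ with respect to the decomposition in Lemma \ref{l:red}.

First assume that $m/2$ is odd. Then $*$ is nontrivial on the quadratic subfield of $\F_q[s_i] \cong \F_{q^m}$, so $\hat{s} \in \GU_{m/2}(q)^2 < \GU_m(q)$. The image $H$ of $\GU_m(q) \cap \Omega(V)$ in $G$ satisfies
\[
|H|^2 \geqs q^{2m^2}/16 > q^{2m^2-m} > |G|.
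\]
Thus any two conjugates of $H$ intersect nontrivially, which is a contradiction.

Now let $(m,q)=(4,3)$. Each $s_i$ has order $5$ or $10$, and $s_i^5 = \pm 1$. By \eqref{e:spinor} the two signs agree. Hence the eight eigenvalues of one of $\pm\hat{s}$ are all primitive fifth roots of unity, and $s$ is not regular. This is again a contradiction.
\end{proof}

In even characteristic the obstruction cannot be seen from the orders of the subgroups.

\begin{prop}\label{p:even}
Let $q$ be even and let $V$ be a nondegenerate orthogonal space of dimension $2m$ over $\F_q$. Let $\bar{V} = U \perp W = U' \perp W'$ be two decompositions into $m$-spaces, and assume that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $F$ fixes all four summands, and both $U \cap V$ and $W \cap V$ have minus type.
\item[{\rm (b)}] $F$ interchanges $U$ with $W$ and $U'$ with $W'$, and $V$ has minus type.
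\end{itemize}
Then some nontrivial element of $\Omega(V)$ stabilises both $U$ and $U'$.
\end{prop}

\begin{proof}
Suppose not. Let $Q$ be the quadratic form and $(\,,)$ its polar form, which is alternating. Let $e$ and $e'$ be the orthogonal projections onto $U$ and $U'$. The operator $A=(e+e')^2$ is self-adjoint and commutes with $e$, $e'$ and $F$. Thus $\bar{V}$ is the orthogonal sum of the generalised eigenspaces $V_a$ of $A$, and each summand splits accordingly. We write $U_a = U \cap V_a$, and so on.

Note that $A=0$ on $U \cap U'$ and $W \cap W'$, while $A=1$ on $U \cap W'$ and $W \cap U'$. Hence $\dim U_a = \dim U'_a$ if $a \ne 1$, and $\dim W_a = \dim U'_a$ if $a \ne 0$. As $U$, $W$ and $U'$ have equal dimension, it follows that $\dim U_a = \dim W_a$ for all $a$.

Fix an eigenvalue $a$ and let $F_a$ be the least positive power of $F$ stabilising $V_a$. Let $\Gamma$ be the stabiliser of $U_a$ and $U'_a$ in the identity component of $\Or(V_a)$. The product of the $F$-conjugates of an $F_a$-fixed element of $\Gamma$ lies in $\Omega(V)$ and stabilises $U$ and $U'$. So $F_a$ fixes no nontrivial element of $\Gamma$. By Lang's theorem, this has two consequences:
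\begin{equation}\label{e:gamma}
\text{$\Gamma^{\circ}$ is a torus (possibly trivial), and $|\Gamma:\Gamma^{\circ}| \ne 2$.}
\end{equation}

Interchanging $U'$ and $W'$ replaces $A$ by $A+1$, so in studying $V_a$ we may assume that $a \ne 1$. Set $X = U_a$ and $Y = W_a$. Then $U'_a$ is the graph of a linear map $\phi\colon X \to Y$, and $W'_a$ is the graph of its adjoint $\phi^*\colon Y \to X$. The map $F_a$ fixes or interchanges the pairs $(X,\phi)$ and $(Y,\phi^*)$. On $X$ we have $A = \phi^*\phi(1+\phi^*\phi)^{-1}$, so $N = \phi^*\phi+b$ is nilpotent, where $b = a/(1+a)$. Each form $(N^jx,y)$ is alternating, so each $N^j$ has even rank. In particular, $\dim \ker N$ is even, and
\begin{equation}\label{e:ker}
\text{if $\dim \ker N = 2 < \dim X$, then $\ker N \subseteq \im N = (\ker N)^{\perp}$.}
\end{equation}

For a singular vector $v \ne 0$ and $w \in v^{\perp}$, recall the Eichler transformation
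\[
\rho_{v,w}\colon x \mapsto x + (x,v)w + (x,w)v + Q(w)(x,v)v.
\]
For fixed $v$, these isometries form a unipotent group isomorphic to $v^{\perp}/\la v \ra$. A totally isotropic plane $\Pi$ can be written as $\la v,w\ra$ with $v$ singular. Then $T_{\Pi} = \{\rho_{v,\lambda w} : \lambda \in K\}$ is a one-dimensional unipotent group, which acts trivially on $\Pi$ and on the quotient by $\Pi$.

\smallskip
\noindent \emph{Case 1. $b \ne 0$.}
\smallskip

Here $\phi$ is invertible. The map $g \mapsto g \oplus \phi g \phi^{-1}$ identifies $\Gamma$ with the group of $g \in \Or(X)$ preserving the quadratic form $R(x) = Q(\phi x)+bQ(x)$, whose polar form is $(Nx,y)$. Let
\[
S = \{x \in \ker N \,:\, R(x)=0\},
\]
a subspace of codimension at most $1$ in $\ker N$. Every $g \in \Or(X)$ that is trivial on $X/S$ preserves $R$. By \eqref{e:gamma}, $S$ contains no totally isotropic plane. So $\dim S \leqs 2$ and $\dim \ker N = 2$. If $S = \ker N$, then $\dim X=2$ by \eqref{e:ker}, so $R=0$ and $\Gamma \cong \Or_2(K)$. This contradicts \eqref{e:gamma}. Hence $S = \la v \ra$ is a line.

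The corresponding line for $(Y,\phi^*)$ is $\la \phi v\ra$, so $F_a$ fixes or interchanges $\la v \ra$ and $\la \phi v \ra$. If $Q(v) \ne 0$, then the product of the reflections in $v$ and $\phi v$ is a nontrivial $F_a$-fixed element of $\Gamma$. Therefore $Q(v) = Q(\phi v) = 0$.

Suppose that $\dim X > 2$. By \eqref{e:ker}, the space $N^{-1}\la v \ra$ has dimension $3$. It lies in $v^{\perp}$, because $(Nw,w)=0$ for all $w$ and $\ker N$ is totally isotropic. For $w$ in this space,
\[
R(\rho_{v,w}x) = R(x) + (x,v)\,(x,\,Nw+R(w)v).
\]
The single equation $Nw = R(w)v$ defines a subvariety of $N^{-1}\la v\ra$ of dimension at least $2$. So $\Gamma$ has a unipotent subgroup of positive dimension, contrary to \eqref{e:gamma}. Thus $\dim X=2$.

\smallskip
\noindent \emph{Case 2. $b = 0$.}
\smallskip

The kernels of $\phi$ and $\phi^*$ have the same positive dimension. Neither contains a totally isotropic plane $\Pi$, since then $T_{\Pi} \leqs \Gamma$. Suppose that both are nondegenerate planes. Then $N$ is invertible on $(\ker \phi)^{\perp}$, so $\dim X=2$ and $\phi=0$. But now $|\Gamma:\Gamma^{\circ}|=2$. Therefore $\ker \phi = \la u \ra$ and $\ker \phi^* = \la u' \ra$ are lines, which $F_a$ fixes or interchanges. They are not both nonsingular, as otherwise $F_a$ fixes the product of the two reflections, which lies in $\Gamma$. By symmetry, assume that $Q(u')=0$.

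Suppose that $\dim X>2$. Then $\Pi = \ker N = \phi^{-1}\la u'\ra$ is a totally isotropic plane, by \eqref{e:ker}. Each $g \in T_{\Pi}$ fixes $u$ and satisfies $\phi g x \in \phi x + \la u' \ra$ for all $x$. As $u'$ is singular and orthogonal to $\im \phi$, the rule $\phi x \mapsto \phi g x$ defines an isometry of $\im \phi$. By Witt's lemma it extends to some $h \in \Or(Y)$, and $g \oplus h$ stabilises $U'_a$. So the image of $\Gamma^{\circ}$ in $\Or(X)$ contains $T_{\Pi}$, contrary to \eqref{e:gamma}. Thus $\dim X=2$.

\smallskip

We have shown that $U_a$ and $W_a$ are planes for every eigenvalue $a$, and that one of the following holds:
\begin{itemize}
\item[(I)] There are singular lines in $U_a$ and $W_a$ that $F_a$ fixes or interchanges.
\item[(II)] $a \in \{0,1\}$ and exactly one of the two kernels in Case 2 is singular.
\end{itemize}
In (II), $F$ must fix both kernels. So (a) holds, and the nonsingular kernel gives a reflection in $\Or(V)$ that stabilises $U$ and $U'$. A product of two reflections lies in $\Omega(V)$, so (II) occurs for at most one eigenvalue.

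Choose one eigenvalue from each $F$-orbit, and take the span of all the $F$-images of the singular lines found above. This subspace is totally singular and $F$-stable. In case (b) it has dimension $m$, and in case (a) it meets $U$ or $W$ in dimension $m/2$. Both conclusions contradict the assumption on types.
\end{proof}

\begin{thm}\label{t:even}
If $G = \Omega^{\pm}_{2m}(q) \in \C$ with $q$ even, then $\gamma_u(G) \geqs 3$.
\end{thm}

\begin{proof}
Suppose that $P(G,s,2)>0$ and apply Lemma \ref{l:red}. In plus type, $s$ fixes the summands of a decomposition as in Proposition \ref{p:even}(a). In minus type, $s$ is irreducible. The quadratic subfield of $\F_q[s]$ is self-adjoint because $m$ is even, so its two eigenspaces on $\bar{V}$ form a decomposition as in (b). In both cases $s$ lies in a proper subgroup that meets each of its conjugates nontrivially, which is a contradiction.
\end{proof}

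\section{Symplectic and minus-type orthogonal groups}\label{s:singer}

Throughout this section, $q$ is odd and $G \in \C$ is $\PSp_{2m}(q)$ or $\PO^-_{2m}(q)$. In these two cases, respectively, set
\[
(I,\e,\kappa) = (\Sp(V),1,1), \qquad (I,\e,\kappa) = (\Or(V),-1,2).
\]
Write $I_n(r)$ for $\Sp_n(r)$ or $\Or^-_n(r)$ accordingly. Let $s$ be a Singer cycle. For a prime $a$ dividing $2m$, let $L_a$ be the subfield of $\F_q[\hat{s}]$ of degree $a$, and set $H_a = N_G(L_a)$. If $a$ is odd, then $C_I(L_a) = I_{2m/a}(q^a)$.

Fix a nonsquare $d \in \F_q$ and let
\[
\J = \{J \in \End(V) \,:\, J^2=d,\ J^*=-\e J\}.
\]
By Section \ref{ss:forms}, $\J$ is a single $I$-orbit, with stabiliser $C = \GU_m(q)$ or $\Or_m^-(q^2)$. Moreover, $L_2 = \F_q[J]$ for some $J \in \J$.

In the orthogonal case, \eqref{e:spinor} gives $\SO(V) = G \times \la -1 \ra$. We may identify $V$ with $\F_{q^{2m}}$, with the form ${\rm Tr}(xy^{q^m})$, so that $s$ acts by multiplication. The isometry $x \mapsto x^q$ normalises $\la s \ra$ and has determinant $-1$, as it permutes a normal basis cyclically. Since $C \leqs \SO(V)$, we deduce that
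\begin{equation}\label{e:linear}
\text{if $G$ is orthogonal, then $H_2$ centralises $L_2$.}
\end{equation}
We also deduce that $I = GN_I(\la s\ra)$. So in both cases $P(G,s,2)$ is the probability that $\{s,s^g\}$ is a TDS for a random $g \in I$.

\subsection{The quadratic overgroup}

Call $\alpha \in \F_{q^m}$ \emph{admissible} if $\F_q(\alpha) = \F_{q^m}$ and $1-\alpha^2$ is a nonsquare in $\F_{q^m}$. Let $\nu$ be the number of admissible elements and let $\omega$ be the number of odd prime divisors of $m$. The quadratic character $\chi$ of $\F_{q^m}$ satisfies $\sum_{\alpha}\chi(1-\alpha^2) = -\chi(-1)$, and a subfield of index $2$ consists of squares. Hence
\begin{equation}\label{e:nu}
\tfrac12(q^m-3) - \omega q^{m/3} \leqs \nu \leqs \tfrac12 q^m.
\end{equation}

\begin{prop}\label{p:quad}
Let $P_0$ be the probability that $H_2 \cap H_2^g=1$. Then
\[
P_0 \geqs \frac{\nu|C|^2}{m|I|} \geqs \frac{\kappa\nu}{mq^m}.
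\]
Moreover, $P_0 \to \kappa/(2m)$ as $q \to \infty$ with $m$ fixed.
\end{prop}

\begin{proof}
We count the pairs $(J,J') \in \J^2$ such that no nontrivial element of $G$ fixes both $J$ and $J'$ up to sign. For any pair, the operator
\[
\alpha = (JJ'+J'J)/2d
\]
is self-adjoint and commutes with $J$ and $J'$. Call the pair \emph{admissible} if $E = \F_q[\alpha]$ is a field of degree $m$ in which $1-\alpha^2$ is a nonsquare.

The subfields of $\End(V)$ of degree $m$ on which $*$ is trivial form one $I$-orbit, of size $|I|/(m|I_2(q^m)|)$. Fix such a field $E$, put $r=q^m$, and regard $V$ as a plane over $E$. We claim that exactly $\nu|I_2(r)|$ admissible pairs give rise to $E$, and that they all have the required property.

Suppose first that $G$ is symplectic. The $E$-linear members of $\J$ are the $r(r-1)$ matrices of trace $0$ and determinant $-d$. Given $J$ and an admissible $\alpha \in E$, we must take $J' = \alpha J+N$, where $N$ anticommutes with $J$ and $N^2 = d(1-\alpha^2)$. The matrices anticommuting with $J$ form a plane on which $N \mapsto N^2$ is an anisotropic quadratic form. So there are $r+1$ choices for $N$, which gives the count.

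Now let $x \in I$ fix $J$ and $J'$ up to sign. Then $\alpha^x = \pm\alpha$. As $m$ is odd, we get $\alpha^x=\alpha$, so $x \in \SL_2(E)$ and the two signs agree. If both are positive, then $x = \pm 1$, since $J$ and $J'$ generate $\End_E(V)$. If both are negative, then $x$ is an $E$-multiple of $JN$. This is impossible, because
\begin{equation}\label{e:det}
\det\nolimits_E(JN) = d^2(1-\alpha^2)
\end{equation}
is a nonsquare.

Next suppose that $G$ is orthogonal, so $\sqrt{d} \in E$. If $J$ and $J'$ are $E$-linear and $\alpha \in E \setminus \{\pm 1\}$, then $J = \sqrt{d}\,\rho$ and $J' = \sqrt{d}\,\rho'$ for reflections $\rho,\rho' \in \Or_2^-(E)$. Identify the rotation $\rho\rho'$ with an element $t \in \F_{r^2}$ of norm $1$. Then $2\alpha = t+t^{-1}$. As $t \ne \pm1$ varies, we obtain exactly the elements $\alpha$ for which $\alpha^2-1$ is a nonsquare, each twice. Since $-1$ is a square in $E$ and there are $r+1$ choices for $\rho$, the count is $2(r+1)\nu$, as claimed. By \eqref{e:linear}, an element of $G$ that fixes $J$ and $J'$ up to sign centralises them. It is therefore an $E$-scalar, and hence trivial.

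Thus there are $\nu|I|/m$ admissible pairs, which gives the first inequality. The second asserts that $|C|^2/|I| \geqs \kappa q^{-m}$. This follows from \eqref{e:theta} in the symplectic case. In the orthogonal case,
\[
\frac{|C|^2}{|I|} = 2q^{-m}\,\frac{1+q^{-m}}{1-q^{2-2m}}\prod_{i=1}^{m/2-1}\frac{1-q^{-4i}}{1-q^{2-4i}} \geqs 2q^{-m}.
\]

Finally, fix $m$. The condition that $\alpha$ is semisimple with $m$ distinct eigenvalues, each of multiplicity $2$, holds on a dense open subset of the irreducible variety corresponding to $\J^2$. So it fails for a proportion $O(1/q)$ of pairs. Consider a pair that satisfies this condition but is not admissible. If $\F_q[\alpha]$ is not a field, then $V = V_1 \perp V_2$ for nonzero even-dimensional subspaces invariant under $J$ and $J'$. Then one of $\pm(1,-1)$ gives a nontrivial element of $G$ centralising both. If $\F_q[\alpha]$ is a field $E$, then $G$ is symplectic, and by \eqref{e:det} a multiple of $JN$ lies in $\SL_2(E)$. This element negates $J$ and $J'$. Hence $P_0 = \nu|C|^2/(m|I|) + O(1/q)$, and the limit follows from \eqref{e:nu}.
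\end{proof}

\begin{rem}
For $G = \PO_8^-(3)$ we have $\nu=40$ and $\nu|C|^2/(m|I|) = 2050/7371$. This is exactly the value of $P_2(G)$ found by computer in \cite[Remark 8.16]{BH2}.
\end{rem}

\subsection{The remaining overgroups}

\begin{lem}\label{l:mixed}
Let $a$ and $b$ be prime divisors of $2m$, with $a$ odd. The probability that $H_a \cap H_b^g \ne 1$ is at most $(2m+18)q^{-m}$. If $m=5$, then it is at most $8q^{-5}$ for $b=5$ and at most $7q^{-5}$ for $b=2$.
\end{lem}

\begin{proof}
Set $L = L_a$ and $L' = L_b^g$. We first show that if $H_a \cap H_b^g \ne 1$, then one of the following events occurs:
\begin{itemize}
\item[(1)] $L$ and $L'$ stabilise a common proper nonzero subspace of $V$.
\item[(2)] Some member of $\J$ centralises $L$ and $L'$.
\item[(3)] $G$ is symplectic, $b=2$, and some $y \in I$ with $y^2=-1$ centralises $L$ and induces the nontrivial automorphism of $L'$.
\item[(4)] Some $x \in N_I(L')$ of order $a$ induces $\lambda \mapsto \lambda^q$ on $L$; or $b$ is odd and the same holds with $(L,a)$ and $(L',b)$ interchanged.
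\end{itemize}

Take $x \in H_a \cap H_b^g$ of prime order. If $x$ acts nontrivially on one of the fields of odd degree, then (4) holds. Otherwise, suppose that $b=2$ and $x$ acts nontrivially on $L'$. Then $G$ is symplectic by \eqref{e:linear}, and $\hat{x}^2 = \pm 1$. If $\hat{x}^2=1$, then the two eigenspaces of $\hat{x}$ are nondegenerate and are interchanged by $\sqrt{d} \in L'$. This is impossible since $m$ is odd, so (3) holds.

It remains to consider the case where $\hat{x}$ centralises $L$ and $L'$, and (1) fails. The centraliser of $L \cup L'$ in $\End(V)$ is then a field, of degree dividing $2m$. The adjoint acts nontrivially on it, since $\hat{x}^* = \hat{x}^{-1} \ne \hat{x}$. So this field has even degree and contains an element $J$ with $J^2=d$. If $m$ is odd, then $J^*=-J$. If $G$ is orthogonal, then $J^*=J$, as otherwise $V$ would have plus type. Thus (2) holds.

We bound the probability of each event using Lemma \ref{l:union} and \eqref{e:theta}. Put $\delta = 1-\frac1a-\frac1b$ and $\ell = {\rm lcm}(a,b)$. Set $\eta=1$ if $G$ is symplectic and $b$ is odd, and $\eta=0$ otherwise. Then
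\begin{equation}\label{e:delta}
\delta\ell \geqs 1, \qquad \delta m \geqs 1+2\eta, \qquad \text{$\delta m \geqs \tfrac32$ if $G$ is symplectic.}
\end{equation}
Indeed, $\delta\ell$ is a positive integer, and $\ell$ divides $m$ in the orthogonal case. In the symplectic case, either $m \geqs 9$ or $a=m \in \{5,7\}$, and the bounds are immediate.

\smallskip
\noindent \emph{Event 1.}
\smallskip

A common invariant subspace of least positive dimension $w$ is nondegenerate or totally singular. Moreover $w \leqs m$ and $\ell$ divides $w$, so $\delta w \geqs 1$ and there are at most $m/3$ values of $w$.

Every $I$-orbit on nondegenerate $w$-spaces has size at least $0.43\,q^{w(2m-w)}$. For $t \in \{a,b\}$, the field $L_t$ stabilises at most $1.15\,q^{w(2m-w)/t}$ subspaces of dimension $w$. So nondegenerate $w$-spaces contribute at most $3.1\,q^{-\delta w(2m-w)} \leqs 3.1\,q^{-m}$.

The number of totally singular $j$-spaces in a $2n$-dimensional symplectic or minus-type orthogonal space over $\F_r$ is
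\[
\begin{bmatrix} n' \\ j \end{bmatrix}_r \ \prod_{i=n-j+1}^{n}(r^i+1),
\]
where $n'$ is the Witt index. In an $m$-dimensional hermitian space over $\F_{q^2}$ it is
\[
\prod_{i=m-2j+1}^{m}(q^i-(-1)^i)\Big/\prod_{i=1}^{j}(q^{2i}-1).
\]
Put $M = w(2m-\frac32w)$. By these formulae, the totally singular $w$-spaces of $V$ form an orbit of size at least $q^{M+\e w/2}$. At most $1.6\,q^{M/t+\e w/2}$ of them are $L_t$-invariant, and the term $\e w/2$ may be omitted when $t=2$ and $G$ is symplectic. So they contribute at most $2.6\,q^{-f}$, where $f = \delta M - \eta w/2$.

We claim that $f \geqs m$. If $w \leqs m/2$, then $f \geqs \frac54m-\frac14m$. If $w>m/2$ and $\eta=1$, then $M \geqs m^2/2$ and \eqref{e:delta} gives $f \geqs \frac32m-\frac12m$. Now let $\eta=0$. If $w \geqs 2\ell$, then $f \geqs 2(2m-\frac32w) \geqs m$. If $w=\ell$, then $w$ divides $2m$. Also $w \ne m$, by parity in the symplectic case and by the Witt index in the orthogonal case. So $w \leqs 2m/3$ and again $f \geqs m$.

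Summing over $w$, we see that (1) has probability at most $2mq^{-m}$.

\smallskip
\noindent \emph{Event 2.}
\smallskip

Let $e=m$ if $G$ is symplectic and $e=0$ otherwise. Then $|\J| \geqs 0.65\,q^{m^2+e}$. For odd $t$, the members of $\J$ centralising $L_t$ form a single $C_I(L_t)$-orbit, of size at most $1.15\,q^{m^2/t+e}$. If $J' \in \J$ centralises $L_2 = \F_q[J]$, then $J^{-1}J'$ is self-adjoint with square $1$, so it is determined by its fixed space. This is an $L_2$-subspace, so the number of such $J'$ is at most
\[
1.15\sum_{j=0}^m q^{2j(m-j)} \leqs 1.5\,q^{m^2/2}.
\]
Hence (2) has probability at most $3q^{-\delta m^2+\eta m} \leqs 3q^{-m}$.

\smallskip
\noindent \emph{Event 3.}
\smallskip

The elements $y \in \Sp(V)$ with $y^2=-1$ form one class, with centraliser $\GL_m(q)$ or $\GU_m(q)$. Its size is at least $0.65\,q^{m^2+m}$, and at most $1.15\,q^{m^2/a+m}$ of its members centralise $L$.

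Suppose that $y$ acts nontrivially on $L_2$, and fix $\lambda \in L_2$ of norm $-1$. Then $\lambda y$ is a semilinear involution that conjugates the values of the hermitian form. So $y$ is determined by the fixed space of $\lambda y$. This is the $\F_q$-span of an $L_2$-basis of $V$, on which the hermitian form is $\F_q$-valued. The group $\GU_m(q)$ has two orbits on such spaces, with stabilisers $\Or_m(q)$, so there are at most $1.6\,q^{m(m+1)/2}$ of them. Hence (3) has probability at most $3q^{-\delta m^2+m/2} \leqs 3q^{-m}$.

\smallskip
\noindent \emph{Event 4.}
\smallskip

By symmetry, it suffices to bound the probability $\beta$ of the first alternative. Put $n=2m/a$ and let $x \in I$ have order $a$ and induce $\lambda \mapsto \lambda^q$ on $L$. By Galois descent, $V = C_V(x) \otimes L$. Since $a$ is odd, the isometry type of $C_V(x)$ is determined. So these elements form one $C_I(L)$-class, of size
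\[
|I_n(q^a):I_n(q)| \leqs 1.15\,q^{(a-1)(n^2+\e n)/2}.
\]
Moreover, $V$ is a free $\F_q\la x\ra$-module of rank $n$. If $a \ne p$, then $C_I(x)$ is the product of $I_n(q)$ and groups $\GL_n(q^{f_i})$ or $\GU_n(q^{f_i})$ with $\sum_i f_i = (a-1)/2$. If $a=p$, it is an extension of a group of order $q^{(a-1)n^2/2}$ by $\Sp_n(q)$ or $\Or_n^{\pm}(q)$, according as $G$ is symplectic or orthogonal (see \cite[Chapter 3]{BG}). Thus
\[
|x^I| \geqs 0.87\,(3/4)^{(a-1)/2}q^{(a-1)(an^2+\e n)/2},
\]
and so
\[
\beta \leqs (4/3)^{(a+1)/2}\,q^{-2m^2(1-1/a)^2}\,i_a(N_I(L_b)).
\]
Note that $i_a(N_I(L_2)) \leqs |C| \leqs \frac43q^{m^2}$. For odd $b$,
\begin{equation}\label{e:nb}
|N_I(L_b)| \leqs \kappa b\,q^{2m^2/b+\e m} \leqs 3\kappa\,q^{2m^2/3+\e m} \leqs q^{m^2}.
\end{equation}

If $a \geqs 5$, then $m \geqs 5$ and $\beta \leqs q^{(m+3)/6-7m^2/25} \leqs q^{-m}$. Now let $a=3$, so that $m \geqs 9$ in the symplectic case and $m \geqs 6$ in the orthogonal case. With $e$ as above, we have
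\[
i_3(N_I(L_b)) \leqs 3q^{2m^2/3+e}.
\]
For odd $b$ this follows from \eqref{e:nb}. For $b=2$ it follows from \eqref{e:lls}, which gives
\[
i_3(\GU_m(q)) \leqs 2+8q^{2m^2/3+m/3-1}, \qquad i_3(\Or_m^-(q^2)) \leqs 3q^{2m^2/3-m/3}.
\]
Therefore $\beta \leqs 6q^{e-2m^2/9} \leqs 6q^{-m}$, and (4) has probability at most $12q^{-m}$.

\smallskip

Adding the four bounds proves the first assertion. Now let $m=5$. If $b=5$, then (1) involves only totally singular $5$-spaces and (3) does not arise, so the total is at most $(2.6+3+2)q^{-5}$. If $b=2$, then (1) does not arise since $\ell>m$, so the total is at most $(3+3+1)q^{-5}$.
\end{proof}

\begin{thm}\label{t:singer}
Let $G \in \C$ be $\PSp_{2m}(q)$ or $\PO_{2m}^-(q)$, with $q$ odd. Then $\gamma_u(G)=2$.
\end{thm}

\begin{proof}
There are $\omega(\omega+2)$ ordered pairs $(a,b) \ne (2,2)$ of prime divisors of $2m$. By Lemmas \ref{l:singer} and \ref{l:mixed},
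\begin{equation}\label{e:final}
P(G,s,2) \geqs P_0 - Bq^{-m},
\end{equation}
where $B=22$ if $m=5$, and $B=\omega(\omega+2)(2m+18)$ otherwise. By Proposition \ref{p:quad}, it suffices to show that $\kappa\nu/m > B$.

This is clear if $m \in \{4,8\}$, since $\omega=0$. For $m=5,6,7$ we have $B = 22, 90, 96$, while \eqref{e:nu} shows that $\kappa\nu/m$ is at least $22.6$, $118$, $154$, respectively. If $m \geqs 9$, then $\omega \leqs \log_3m$ and $\kappa\nu/m \geqs 3^{m-1}/m > B$.
\end{proof}

\section{Plus-type orthogonal groups}\label{s:plus}

In this section $G = \PO^+_{2m}(q)$, where $q$ is odd and $m=4k$. Set $r=q^k$. All implied constants are absolute. We prove the following.

\begin{thm}\label{t:plus}
If $r$ is sufficiently large, then $\gamma_u(G)=2$.
\end{thm}

Here each candidate for $s$ has three overgroups of order roughly $|G|^{1/2}$: one of type $\Or_m^-(q) \wr S_2$ and two of type $\Or_m^+(q^2)$. So nine conditions like the one in Proposition \ref{p:quad} must hold at once, and a union bound is not available. We will instead choose the conjugating element in a subgroup $\SO_8^+(r)$, where the dimension is fixed and the field is large. This subgroup has to be compatible with all the overgroups of $s$, and yet it must not contain $s$ when $k>1$.

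\subsection{The element and its overgroups}

Write $V = U_1 \perp U_2$, where the $U_i$ are minus-type $m$-spaces. Let $T_i < \SO(U_i)$ be an irreducible cyclic subgroup of order $q^{2k}+1$. It spans a field $M_i \cong \F_{q^{4k}}$, whose self-adjoint elements form a subfield $\F_{q^{2k}}$. Over this subfield $U_i$ is an orthogonal plane, and we choose an orthogonal basis for it. In this way we identify $V$ with the orthogonal sum $(\F_{q^{2k}})^4$, on which the algebra $\mathcal{B} = (\F_{q^{2k}})^4$ acts diagonally by self-adjoint maps.

Let $\mathcal{L}$ be the set of the following subalgebras of $\mathcal{B}$:
\[
L_1 = \{(\lambda,\lambda,\mu,\mu) : \lambda,\mu \in \F_q\}, \qquad L_{t,j} = \{(\lambda,\lambda,\lambda^{q^j},\lambda^{q^j}) : \lambda \in \F_{q^t}\},
\]
where $t$ is a prime divisor of $2k$ and $0 \leqs j<t$. The $L_{t,j}$ are precisely the subfields of $M_1 \times M_2$ of prime degree over the scalars.

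\begin{lem}\label{l:s}
If $r$ is sufficiently large, then there exists $s \in G$ with $\hat{s} \in T_1 \times T_2$ such that every member of $\M(G,s)$ normalises a member of $\mathcal{L}$.
\end{lem}

\begin{proof}
Call $(\zeta_1,\zeta_2) \in T_1 \times T_2$ \emph{good} if its $j$-th power has $2m$ distinct eigenvalues for all $1 \leqs j \leqs 2m$. An element that is not good satisfies $\zeta_1^j = \zeta_2^{jq^e}$ with $0 \leqs e<m$, or $\zeta_i^{j(q^e-1)}=1$ with $0<e<m$. In the latter case $\gcd(q^e-1,q^{m/2}+1) \leqs q^{m/3}$. So the proportion of such elements is $O(m^3q^{-m/6})$, and for large $r$ at least half of $(T_1 \times T_2) \cap \Omega(V)$ is good.

A good element has centraliser $T_1 \times T_2$ and is conjugate to at most $2m^2$ elements of this group. So a proportion at least $1/(4m^2)$ of $\Omega(V)$ is conjugate to a good element. By Lemma \ref{l:fg}, we can choose $\hat{s}$ good with $\M(G,s) \subseteq \C_1 \cup \C_2 \cup \C_3$.

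If $\hat{s}$ permutes the summands of a direct sum decomposition of $\bar{V}$, then it fixes them all, since a cycle of length $j>1$ would give $\hat{s}^j$ a repeated eigenvalue. The only proper nonzero $\hat{s}$-invariant subspaces of $V$ are $U_1$ and $U_2$. Hence an overgroup in $\C_1 \cup \C_2$ normalises $L_1$. An overgroup in $\C_3$ normalises a field $L$ of prime degree. Then $\hat{s}$ fixes each eigenspace of $L$ on $\bar{V}$, so $L$ lies in the centraliser $M_1 \times M_2$ of $\hat{s}$. Thus $L \in \mathcal{L}$.
\end{proof}

We now introduce the twisted subfield
\[
E = \{(\lambda,\lambda^q,\lambda,\lambda^q) \,:\, \lambda \in \F_r\} \subseteq \mathcal{B}.
\]
It makes $V$ into an $8$-dimensional orthogonal space of plus type over $E \cong \F_r$.

The space $\bar{V}$ is the orthogonal sum of lines $\ell_{h,i}$, for $1 \leqs h \leqs 4$ and $i \in \mathbb{Z}/2k$, where $(b_1,\dots,b_4) \in \mathcal{B}$ acts on $\ell_{h,i}$ as $b_h^{q^i}$. We have $F\ell_{h,i} = \ell_{h,i+1}$. By a \emph{coordinate projection} we mean the orthogonal projection onto a sum of these lines.

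For $i \in \mathbb{Z}/k$, let $V_i$ be the subspace of $\bar{V}$ on which $E$ acts as $\lambda^{q^i}$, so $V_i = F^iV_0$. The space $V_0$ is the sum of the eight lines $\ell_{h,i}$ with $i \equiv 0 \pmod k$ for odd $h$, and $i \equiv -1 \pmod k$ for even $h$. These form four pairs, indexed by $h$, and $F^k$ interchanges the two lines in each pair. Set $\bar{G} = \SO(V_0)$, with the $E$-structure given by $F^k$. Then $\bar{G}(E) = \SO_8^+(r)$ is a subgroup of $\SO(V)$ that preserves each $V_i$.

Consider the involutions $X \in \bar{G}$ that act as $1$ on four of the eight lines and as $-1$ on the others, and that $F^k$ fixes up to sign. Let $\X$ contain one from each pair $\pm X$.

\begin{lem}\label{l:balanced}
For each $L \in \mathcal{L}$ there is an idempotent $P \in L \otimes K$ such that the restriction of $2P-1$ to $V_0$ lies in $\X$.
\end{lem}

\begin{proof}
This is clear for $L_1$, so let $L = L_{t,j}$. Suppose that $t$ divides $k$. Then $L$ acts on the four pairs of lines as $\lambda^{q^i}$ with $i = 0,-1,j,j-1$. No residue modulo $t$ occurs more than twice in this list, so some sum of eigenspaces of $L$ meets $V_0$ in exactly two of the pairs. If $t$ does not divide $k$, then $t=2$ and $k$ is odd. Here each of the two eigenspaces contains one line from each pair, and $F^k$ interchanges them.
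\end{proof}

\subsection{The conjugating element}

For $X,Y \in \X$ and $g \in \bar{G}$, put $u_{X,Y}(g) = XY^g$. If the square of this element has distinct eigenvalues, then the element and its square have the same centraliser in $\Or(V_0)$, which is a maximal torus of $\bar{G}$. Fix a maximal torus $T$ of $\bar{G}$, defined over $E$, such that
\[
T(E) = C_{r^2+1} \times C_{r^2+1} < \SO_4^-(r) \times \SO_4^-(r).
\]
The proof of the next result follows the usual proof of the Chebotarev density theorem over finite fields. The main point is the independence of the covers involved.

\begin{prop}\label{p:cheb}
There is an absolute constant $c_0>0$ such that, for sufficiently large $r$, at least $c_0r^{28}$ elements $g \in \bar{G}(E)$ have the following property. For all $X,Y \in \X$, the element $u_{X,Y}(g)^2$ has distinct eigenvalues and its centraliser is $\bar{G}(E)$-conjugate to $T$.
\end{prop}

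\begin{proof}
Let $\mathcal{U}_{X,Y}$ be the open subset of $\bar{G}$ on which $u_{X,Y}^2$ has distinct eigenvalues, and set
\[
\mathcal{V}_{X,Y} = \{(g,hT) \in \mathcal{U}_{X,Y} \times \bar{G}/T \,:\, u_{X,Y}(g) \in T^h\}.
\]
This is an \'etale torsor over $\mathcal{U}_{X,Y}$ for the Weyl group $W = W(D_4)$. It is defined over $E$, because $-1 \in T$. Let $\mathcal{V}$ be the fibre product of all the $\mathcal{V}_{X,Y}$ over $\bar{G}$. We claim that $\mathcal{V}$ is irreducible over $K$. It suffices to prove this after pulling back to $\tilde{G} = {\rm Spin}(V_0)$. Let $C_X$ be the preimage in $\tilde{G}$ of $C_{\bar{G}}(X)^{\circ} = \SO_4 \times \SO_4$, and note that $C_X$ is connected.

First consider a single pair $(X,Y)$. Take orthonormal bases $x_1,\dots,x_4$ and $y_1,\dots,y_4$ of the two eigenspaces of $X$. Over $K$ we may replace $T$ by the torus $S = \prod_i \SO(\la x_i,y_i\ra)$, which $X$ inverts. Each element of $W = N_{\bar{G}}(S)/S$ is represented in $\SO_4 \times \SO_4$ by a pair of signed permutation matrices with the same underlying permutation. Choose $g_0 \in \tilde{G}$ with $Y^{g_0}=X$, and let $\tilde{S}$ be the maximal torus of $\tilde{G}$ over $S$. For $h \in C_X$ and $a \in \tilde{S}$, the element $u_{X,Y}(hah^{-1}g_0)$ is the image of $ha^{-2}h^{-1}$. So
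\[
(h,a) \mapsto (hah^{-1}g_0,\,hS)
\]
maps a dense open subset of $C_X \times \tilde{S}$ into the pullback of $\mathcal{V}_{X,Y}$. The image is irreducible. It contains a complete fibre, since we may replace $(h,a)$ by $(hn,n^{-1}an)$ for any $n \in C_X$ normalising $\tilde{S}$. Therefore the pullback is connected, and so it has monodromy group $W$.

It follows that the monodromy group of the pullback of $\mathcal{V}$ is a subdirect product of copies of $W$. Now $W$ is soluble and $|W:W'|=2$, so the sign character factors through every nontrivial quotient of $W$. By Goursat's lemma and induction, the subdirect product is the full direct product provided that no nonempty product of the sign characters is trivial on it.

Write $t_1^{\pm1},\dots,t_4^{\pm1}$ for the eigenvalues of $u_{X,Y}$. The sign character for $(X,Y)$ corresponds to the square root of
\[
\Delta_{X,Y} = \prod_{i<j}(t_i+t_i^{-1}-t_j-t_j^{-1})^2 \in K[\tilde{G}].
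\]
By the case of a single pair, $\Delta_{X,Y}$ is not a square. As $\tilde{G}$ is semisimple and simply connected, $K[\tilde{G}]$ is a unique factorisation domain whose units are constants. So some prime factor of $\Delta_{X,Y}$ has odd multiplicity. It now suffices to show that distinct pairs give coprime discriminants.

The function $\Delta_{X,Y}$ is invariant under left multiplication by $C_X$ and right multiplication by $C_Y$. By connectedness, so is every irreducible component of its zero set. Since $\SO_4 \times \SO_4$ is a maximal connected subgroup of $\SO_8$, we have $\la C_X,C_{X'}\ra = \tilde{G}$ for distinct $X,X' \in \X$. A component common to two discriminants would therefore be invariant under $\tilde{G}$ on one side, which is absurd. This proves the claim.

For large $r$, we may identify $\bar{G}/T$ with the adjoint orbit of a regular $E$-rational element of the Lie algebra of $T$. Then $\mathcal{V}$ is an affine variety of dimension $28$, given by a bounded number of equations of bounded degree in a bounded number of variables. The Lang--Weil theorem \cite{LW} gives $|\mathcal{V}(E)| = r^{28}+O(r^{55/2})$. By Lang's theorem, every $E$-point of $\bar{G}/T$ is represented by an element of $\bar{G}(E)$. So each point of $\mathcal{V}(E)$ lies over an element $g$ with the required property, and at most $|W|^{|\X|^2}$ points lie over any one $g$.
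\end{proof}

The next lemma will allow us to recover $E$ from a pair of overgroups. For $g \in \bar{G}(E)$, let $\Lambda(g)$ be the set of all eigenvalues other than $0$ and $1$ of the operators $\pi_1\pi_2^g$, where $\pi_1$ and $\pi_2$ range over the coordinate projections of $V_0$.

\begin{lem}\label{l:generic}
All but $O(r^{55/2})$ elements $g \in \bar{G}(E)$ satisfy
\begin{equation}\label{e:generic}
\text{$\mu^{q^i} \notin \Lambda(g)$ for all $\mu \in \Lambda(g)$ and all $0<i<k$.}
\end{equation}
\end{lem}

\begin{proof}
Since $F^k$ permutes the coordinate projections, $\Lambda(g)$ is closed under $\mu \mapsto \mu^r$. So if \eqref{e:generic} fails for $i$, then it fails for $k-i$. We may therefore assume that $i \leqs k/2$.

Let $\pi_1$ and $\pi_2$ have ranks $n_1$ and $n_2$, and put $n = \min\{n_1,n_2,8-n_1,8-n_2\}$. For every $g \in \bar{G}$, the operator $\pi_1\pi_2^g$ has eigenvalue $0$ with multiplicity at least $8-\min\{n_1,n_2\}$, and eigenvalue $1$ with multiplicity at least $\max\{0,n_1+n_2-8\}$. Removing these factors from the characteristic polynomial leaves a monic polynomial $f \in K[\bar{G}][z]$ of degree $n$.

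Choose $g_0 \in \bar{G}$ so that $\pi_2^{g_0}$ is a coordinate projection whose image contains, or is contained in, that of $\pi_1$. There are $n$ mutually orthogonal planes, each spanned by a line in both images and a line in both kernels. Let $S$ be the product of their rotation groups, with coordinates $t_1,\dots,t_n$. On the coset $Sg_0$ we have
\begin{equation}\label{e:cos}
f = \prod_{j=1}^n\left(z-\tfrac14(t_j+t_j^{-1})^2\right).
\end{equation}
In particular, $f$ is separable over $K(\bar{G})$.

Let $f_1$ and $f_2$ be two such polynomials, and obtain $f_1^{(i)}$ by raising the coefficients of $f_1$ to the power $q^i$. We claim that $f_1^{(i)}$ and $f_2$ are coprime over $K(\bar{G})$. Suppose that they have a common monic factor of positive degree. This factor lies in $K[\bar{G}][z]$, as $K[\bar{G}]$ is integrally closed. The sum $\tau$ of its roots is the $p$-th power of an element that is separable over $K(\bar{G})$ and integral over $K[\bar{G}]$. Hence $\tau$ is a $p$-th power in $K[\bar{G}]$. But \eqref{e:cos}, applied to $f_2$, shows that $\tau$ restricts to a nonempty sum of distinct terms $\frac14(t_j+t_j^{-1})^2$. As $p$ is odd, this is not a $p$-th power, and the claim follows.

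Thus the resultant of $f_1^{(i)}$ and $f_2$ is a nonzero function on $\bar{G}$, of degree $O(q^i)$ in the matrix entries. By B\'ezout's theorem, it vanishes at $O(q^ir^{27})$ points of $\bar{G}(E)$. If \eqref{e:generic} fails, then one of these resultants vanishes at $g$. Summing over $i \leqs k/2$ and the boundedly many pairs $(f_1,f_2)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plus}]
Choose $s$ as in Lemma \ref{l:s}. For large $r$, there exists $g \in \bar{G}(E)$ satisfying both \eqref{e:generic} and the property in Proposition \ref{p:cheb}. By \eqref{e:spinor}, $\hat{s}$ commutes with an element of $\SO(V) \setminus \Omega(V)$, so $s^g$ is $G$-conjugate to $s$. It now suffices to show that if $L,L' \in \mathcal{L}$ and $x \in \Omega(V)$ normalises both $L$ and $(L')^g$, then $x = \pm 1$.

Let $P \in L \otimes K$ and $P' \in L' \otimes K$ be as in Lemma \ref{l:balanced}, with corresponding involutions $X,Y \in \X$. Set $u = XY^g$, with eigenvalues $t_j^{\pm1}$.

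We first show that $x$ stabilises $V_0$. On the $4$-space $PV_0$, the operator $P(P')^g$ has the four distinct eigenvalues $\frac14(2+t_j+t_j^{-1})$, all of which lie in $\Lambda(g)$. Let $v \in PV_0$ be an eigenvector, with eigenvalue $\mu$. Conjugation by $x$ takes $P(P')^g$ to $P_1P_2^g$, where $P_1 \in L \otimes K$ and $P_2 \in L' \otimes K$ are idempotents, and hence coordinate projections. So $xv$ is a $\mu$-eigenvector of $P_1P_2^g$. This operator preserves each $V_i$. Transporting it to $V_0$ by $F^{-i}$, we see that its eigenvalues on $V_i$, other than $0$ and $1$, are $q^i$-th powers of elements of $\Lambda(g)$. By \eqref{e:generic}, we deduce that $xv \in V_0$. The same argument applies with $1-P$ in place of $P$, so $xV_0=V_0$. As $x$ commutes with $F$, it stabilises every $V_i$. In other words, $x$ is $E$-linear.

Suppose that $L$ has odd degree $t$. Then $x$ centralises $L$, for otherwise it would permute the $t$ eigenspaces of $L$ on the $8$-space $V_0$ cyclically. If instead $\dim L=2$, then $x$ preserves $\{P,1-P\}$. So in both cases $X^x = \pm X$ on $V_0$. Similarly, $x$ fixes $Y^g$ up to sign.

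It follows that $x$ centralises $u^2$, so $x$ lies in the group of $E$-points of the torus $C_{\bar{G}}(u)$. This group is conjugate to $T(E)$. The involution $X$ inverts $u$, and hence the whole torus. Thus $x^2X = X^x = \pm X$, so $x^2 = \pm 1$. Since $r^2+1 \equiv 2 \pmod 4$, the group $T(E)$ has no element of order $4$, and therefore $x^2=1$. If $x \ne \pm 1$, then its $(-1)$-eigenspace is a minus-type $4$-space over $E$, and so a minus-type $4k$-space over $\F_q$. By \eqref{e:spinor} this contradicts $x \in \Omega(V)$. Hence $x = \pm1$, and $\{s,s^g\}$ is a TDS.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:main}]
Parts (i) and (ii) of the theorem follow from Theorems \ref{t:even} and \ref{t:singer}. Part (iii) follows from Proposition \ref{p:easy} and Theorems \ref{t:even} and \ref{t:plus}. Only finitely many pairs $(m,q)$ satisfy $q^m<c$, so the corollary follows on combining the theorem with Theorem A.
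\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prob}]
We use the notation of Section \ref{s:singer}. If $P(G,s',2)>0$, then $s'$ is irreducible by Lemma \ref{l:red}. The field generated by a preimage of $s'$ contains a member of $\J$, so $s'$ lies in a conjugate of $H_2$. Therefore $P(G,s',2) \leqs P_0$. Together with \eqref{e:final}, this gives
\[
P_0 - Bq^{-m} \leqs P_2(G) \leqs P_0,
\]
where $B$ depends only on $m$. The result now follows from Proposition \ref{p:quad}.
\end{proof}

\end{document}
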